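# Special Tangles, Virtual and Welded: the Global Form of Drinfel'd's Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tangle is *special* if an extra strand can be slid under it. Classical tangles are special. By a lemma of Drinfel'd the converse holds for the tree part of w-arrow diagrams, and Bar-Natan and Dancso asked whether it holds for w-tangles themselves. We show that the converse is true for virtual tangles without closed components and false for w-tangles, with counterexamples that share all their finite type invariants with classical knots. We then prove a corrected statement for w-tangles: over $\mathbb Z$ and to any finite order, a special w-string link differs by a classical factor from one with trivial longitudes. On the level of arrow diagrams, the gap between "special" and "classical" is exactly the space of wheels that are odd under reversal.

**Contents.** 1. Introduction. 2. Special v-Tangles. 3. Special w-Tangles. 4. Special Arrow Diagrams. 5. Odds and Ends. 6. Glossary of Notation.

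## 1. Introduction

### 1.1. Motivation

Bar-Natan and Dancso [BND] explain the relation between Drinfel'd associators and the Kashiwara–Vergne problem by means of the maps
$$\{\text{u-tangles}\}\longrightarrow\{\text{v-tangles}\}\longrightarrow\{\text{w-tangles}\}$$
from usual (classical) to virtual to welded tangles. This raises the problem of recognizing the classical objects inside the two larger theories.

Its most important form is the conjecture of Alekseev and Torossian [AT] that, up to one trivial parameter, every Kashiwara–Vergne solution comes from an associator. That conjecture has been checked through weight 29 [NW]. It appears to remain open even after the recent proof of the Deligne–Drinfel'd conjecture (see [Wi]). **We do not settle it.** Our subject is a more modest recognition problem, posed in [BND, Section 3.3], which we do settle.

A strand can always be slid over a w-tangle, but not always under it. When it can, the tangle is called *special*. For trees, the linearized condition defines the Lie algebra $\mathfrak{sder}_n$ of special derivations, and it is the first Kashiwara–Vergne equation. Drinfel'd's lemma ([Dr]; [BND, Theorem 3.28]) says that all special derivations come from classical Jacobi diagrams. The question in [BND, Comment 3.29] is whether the global version holds: is every special w-tangle classical?

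### 1.2. An overview of the results

Tangles are framed and oriented, and have no closed components. There are four results.

**Theorem A.** *A v-tangle is classical if and only if it is special.*

**Theorem B.** *For every $n\ge1$ there are special w-string links on $n$ strands that are not classical. More precisely, for each nontrivial classical long knot $K$ of writhe $0$ there is a special, non-classical long w-knot with the same group as $K$ and the same finite type invariants as $K$, with values in any abelian group.*

So the answer to the question is no. The counterexamples have trivial longitudes, and to finite order this is the only source of counterexamples.

**Theorem C.** *Let $T$ be a special w-string link and let $N\ge2$. There are a classical string link $L$ and a w-string link $R$ with trivial longitudes such that $TL$ and $R$ have the same finite type invariants of degree less than $N$, with values in any abelian group.*

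The last result measures the gap. Let $\mathfrak{tr}_n^\pm$ be the $\pm1$ eigenspaces of the involution
$$|x_{i_1}\cdots x_{i_d}|\longmapsto(-1)^d\,|x_{i_d}\cdots x_{i_1}|$$
on the space $\mathfrak{tr}_n$ of cyclic words, or wheels. Let $\mathcal S_n$ and $\mathcal U_n$ be the spans of the leading terms of the expansion $Z^w$ on special and on classical $n$-strand string links, respectively.

**Theorem D.** *In every degree $d\ge2$ we have $\mathcal S_n=\mathcal U_n\oplus\mathfrak{tr}_n^-$.*

### 1.3. Earlier work

Theorem A rests on Kuperberg's uniqueness theorem for minimal surface presentations of virtual links [Ku]. We need it for tangles, so we include a proof, but the argument is his. The closest application we know of is Chrisman's study of commuting long virtual knots [Ch].

Virtual knots with a prescribed group and trivial longitude go back to S.-G. Kim [Ki]. Manipulating w-diagrams through words in their arcs is standard; see the arrow calculus of Meilhan and Yasuhara [MY]. Theorem C uses the realization theorem of Habegger and Lin [HL], and Theorem D uses Drinfel'd's lemma. Our contribution is to bring these tools to bear on the sliding condition.

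## 2. Special v-Tangles

> **Section Summary.** We define special tangles (2.1) and show that a v-tangle has a unique minimal presentation in a thickened surface (2.2). Sliding a strand across the tangle then contracts the boundary of that surface, which proves Theorem A (2.3).

### 2.1. The definitions

We follow [BND, Section 3.1]. A *v-tangle* is a tangle diagram with virtual crossings, modulo rerouting of virtual paths and the moves $\mathrm{R1}^s$, R2 and R3. Equivalently, it is a Gauss diagram modulo these three moves. In a Gauss diagram each crossing is a signed arrow, with its tail on the over strand and its head on the under strand.

For *w-tangles* we also allow the move OC, which exchanges adjacent tails. A v- or w-tangle is *classical* if it has a diagram with no virtual crossings. We draw tangles in a square, with their ends on the bottom and top sides.

**Definition 2.1.** Add to a tangle $T$ a strand $e$ running from the middle of the right side of the square to the middle of the left side. Let $e_-T$ be the result when $e$ follows the lower half of the boundary and passes under each bottom end of $T$. Define $e_+T$ in the same way, using the upper half and the top ends. We call $T$ *special* if $e_-T=e_+T$.

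The equality is taken among v-tangles if $T$ is a v-tangle, and among w-tangles if $T$ is a w-tangle. Classical tangles are special in both senses.

### 2.2. Tangles in thickened surfaces

Let $I=[0,1]$. A *presentation* is a pair $P=(\Sigma,K)$. Here $\Sigma$ is a compact connected oriented surface whose boundary is identified with that of the square, and $K\subset\Sigma\times I$ is a framed tangle with ends on $\partial\Sigma\times\{\frac12\}$. Two presentations are *equivalent* if they are related by an orientation-preserving diffeomorphism that is the identity on $\partial\Sigma\times I$.

A properly embedded annulus $A\subset\Sigma\times I$ is *admissible* if:

- it misses $K$ and $\partial\Sigma\times I$;
- it has one boundary circle in $\Sigma\times\{0\}$ and the other in $\Sigma\times\{1\}$;
- its core is not null-homotopic.

We use two standard facts [Wa, Section 3], in which isotopies are fixed on $\partial\Sigma\times I$. First, an equivalence is isotopic to a product $f\times\mathrm{id}$. Second, disjoint admissible annuli can be isotoped simultaneously to *vertical* ones, of the form $c\times I$.

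The *reduction* $P_A$ of $P$ along an admissible annulus $A$ is obtained as follows. Cut along $A$, glue a copy of $D^2\times I$ to each of the two resulting annuli, and keep the component containing $\partial\Sigma\times I$. This component contains all of $K$, since every strand reaches the boundary. So $P_A$ is a presentation, and it has smaller genus. We call $P$ *irreducible* if it has no admissible annulus.

Projecting $K$ to $\Sigma$ and recording the Gauss diagram gives a v-tangle. By the two facts above and the framed Reidemeister theorem, equivalences and reductions do not change this v-tangle. The converse is the tangle form of a theorem of Carter, Kamada and Saito [CKS].

**Lemma 2.2.** *Every v-tangle has a presentation. Any two presentations of the same v-tangle are connected by equivalences, reductions and inverse reductions.*

*Proof.* To get a presentation, put a handle at each virtual crossing of a diagram. The same construction realizes any one Reidemeister move as an isotopy in some thickened surface. It remains to compare two diagrams on surfaces that have the same Gauss diagram.

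Let $M$ be a regular neighbourhood of the union of such a diagram with $\partial\Sigma$. It is connected, and it is determined by the Gauss diagram. Reduce along the essential frontier curves of $M$, one at a time, until none is left. Every frontier curve then bounds a disk outside $M$. So the resulting presentation depends only on the Gauss diagram. $\square$

**Proposition 2.3** (after Kuperberg). *Every v-tangle has exactly one irreducible presentation, up to equivalence.*

*Proof.* By Lemma 2.2 it is enough to show that all maximal chains of reductions starting at a given $P$ end at equivalent presentations. We use induction on the genus. For an admissible annulus $A$, let $r(A)$ be the irreducible presentation reached from $P_A$, which is well defined by induction. We must show that $r(A)=r(B)$ for all admissible $A$ and $B$.

Suppose first that $A$ and $B$ are disjoint, and make both vertical. Let $P_{AB}$ be obtained by cutting along both, capping, and keeping the component with the boundary. In $P_A$ the annulus $B$ has been discarded, or bounds a product $D^2\times I$ that misses $K$, or is still admissible. Hence $P_{AB}$ is $P_A$ or a reduction of it. The same holds for $P_B$, so $r(A)=r(B)$.

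In general make $A$ and $B$ transverse, and use a second induction on the number of components of $A\cap B$. It suffices to find an admissible annulus $C$ that is disjoint from $B$ and meets $A$ in fewer components, for then $r(A)=r(C)=r(B)$. There are four cases.

*Case 1: some circle of $A\cap B$ is null-homotopic.* It bounds a disk in each annulus. Choose such a circle innermost in $A$, bounding $D\subset A$. Replace the corresponding disk of $B$ by $D$, and push the result off $B$ to the side on which $D$ lies. This is $C$.

*Case 2: Case 1 does not occur, and some arc of $A\cap B$ has both ends at the top, or both at the bottom.* It cuts a half-disk off each annulus. Choose such an arc outermost in $A$, and make the same replacement and push-off with the half-disks. One boundary circle of $C$ is parallel to a boundary circle of $B$, so $C$ is admissible.

*Case 3: all components are core circles.* Take the one nearest to the bottom of $A$. Let $C$ be the union of the part of $A$ below it and the part of $B$ above it, pushed off both.

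*Case 4: all components are arcs from the bottom to the top.* A thin regular neighbourhood of $A\cup B$ is a product $M_0\times I$, where $M_0\subset\Sigma$ is a neighbourhood of the two bottom curves. Its frontier consists of annuli that miss $A$, $B$ and $K$.

Suppose that every boundary curve of $M_0$ bounded a disk in $\Sigma$. None of these disks could contain $M_0$, because $M_0$ contains an essential curve. So $\Sigma$ would be closed, which it is not. Hence some frontier annulus is admissible, and we take it as $C$.

A core circle meets every arc from the bottom to the top, so these cases are exhaustive. $\square$

### 2.3. Proof of Theorem A

Let $T$ be a special v-tangle, with irreducible presentation $(\Sigma,K)$. Draw the extra strand in a collar of $\partial\Sigma$. This gives presentations $(\Sigma,K\cup e_-)$ and $(\Sigma,K\cup e_+)$ of $e_-T$ and $e_+T$. Both are irreducible, because an admissible annulus for either would be admissible for $(\Sigma,K)$.

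Since $e_-T=e_+T$, Proposition 2.3 gives a diffeomorphism $\phi$ of $\Sigma\times I$ that is the identity on $\partial\Sigma\times I$ and carries $K\cup e_-$ to $K\cup e_+$. Strands are determined by their ends, so $\phi(e_-)=e_+$.

Let $b_-$ and $b_+$ be the lower and upper halves of $\partial\Sigma\times\{\frac12\}$. Then $e_\pm$ is homotopic to $b_\pm$ in $\Sigma\times I$, relative to its ends. Therefore
$$b_+\simeq e_+=\phi(e_-)\simeq\phi(b_-)=b_-.$$
So $\partial\Sigma$ is null-homotopic in $\Sigma$. Hence $\Sigma$ is a disk and $T$ is classical. $\square$

**Remark 2.4.** The proof did not use that $e$ passes *under* the ends of $T$. The conclusion holds whenever $e_-T=e_+T$ for some choice of classical crossings along $e_-$ and $e_+$.

## 3. Special w-Tangles

> **Section Summary.** For w-string links, being special amounts to one equation in the Wirtinger group (3.1). Retracing the strands forces this equation without changing the group, which gives Theorem B (3.2). The same construction gives Theorem C (3.3).

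### 3.1. A criterion

Let $T$ be a Gauss diagram on $n$ upward strands. The heads divide the strands into *arcs*. The group $G(T)$ is generated by the arcs, with one relation for each arrow:
$$\mathrm{out}=t^{-\epsilon}\cdot\mathrm{in}\cdot t^{\epsilon}.$$
Here $\epsilon$ is the sign of the arrow, $t$ is the arc carrying its tail, and "in" and "out" are the arcs before and after its head. We say that the head *spells* $t^\epsilon$.

The *longitude* $\lambda_i$ is the word spelled by the heads along strand $i$. The bottom and top arcs of that strand are the *meridians* $m_i$ and $m_i'=\lambda_i^{-1}m_i\lambda_i$. Each of the moves $\mathrm{R1}^s$, R2, R3 and OC induces an isomorphism of groups that respects meridians and longitudes.

Given words $w_1,\dots,w_n$ in the arcs of $T$, let $T[w_1,\dots,w_n]$ be obtained by prolonging strand $i$ by a segment whose heads spell $w_i$. The new tails are placed on the named arcs of $T$, and by OC their positions within these arcs do not matter. The new segments carry no tails, so their arcs can be eliminated from the presentation. Thus the group remains $G(T)$, and the longitudes become $\lambda_iw_i$.

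**Lemma 3.1.** *The w-tangle $T[w_1,\dots,w_n]$ depends only on the classes of the $w_i$ in $G(T)$.*

*Proof.* Cancelling a subword $t^{\pm1}t^{\mp1}$ is an R2 move, once OC has made the two tails adjacent. Replacing a subword $\mathrm{in}\cdot t^\epsilon$ by $t^\epsilon\cdot\mathrm{out}$ slides the new segment under a crossing of $T$. This is an R3 move, once OC has brought the two tails next to that crossing. These changes generate equality in $G(T)$. $\square$

**Proposition 3.2.** *A w-string link $T$ is special if and only if $m_n\cdots m_1=m_n'\cdots m_1'$ in $G(T)$.*

*Proof.* The strand $e$ carries no tails. It spells $m_n\cdots m_1$ in $e_-T$ and $m_n'\cdots m_1'$ in $e_+T$. If these words agree in $G(T)$, apply Lemma 3.1 to the union of $T$ with a strand that has no crossings.

Conversely, both $e_-T$ and $e_+T$ have group $G(T)*\mathbb Z$. If they are equal, some automorphism of this group fixes every $m_i$ and takes $m_n\cdots m_1$ to $m_n'\cdots m_1'$. So the two products are equal. $\square$

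We also need the relation with finite type invariants. Let $\mathcal I^N$ be the subgroup of $\mathbb Z\{\text{w-string links}\}$ spanned by the alternating sums over all ways of keeping or deleting $N$ chosen arrows of a diagram. The invariants of degree less than $N$ are those that vanish on $\mathcal I^N$. We write $\gamma_N$ for the lower central series, with $\gamma_1G=G$.

**Lemma 3.3.** *If every $w_i$ lies in $\gamma_NG(T)$, then $T[w_1,\dots,w_n]-T\in\mathcal I^N$.*

*Proof.* Let $\Phi$ be the free group on the arcs of $T$. By Lemma 3.1 we may assume that $w_i\in\gamma_N\Phi$. Change the words one at a time.

The element $w_i-1$ lies in the $N$-th power of the augmentation ideal of $\mathbb Z\Phi$. So it is an integer combination of products
$$u_0(t_1-1)u_1\cdots(t_N-1)u_N,$$
where the $t_j$ are arcs and $u_j\in\Phi$. Substituting such a product for the $i$-th word gives an alternating sum over $N$ arrows. $\square$

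### 3.2. Retracing, and the proof of Theorem B

**Definition 3.4.** The *retracing* of $T$ is $T^\dagger:=T[\lambda_1^{-1},\dots,\lambda_n^{-1}]$.

Its group is $G(T)$ and its longitudes are trivial. Its top and bottom meridians therefore agree, so $T^\dagger$ is special by Proposition 3.2. By Lemma 3.1, a w-string link equals its retracing exactly when its longitudes are trivial.

*Proof of Theorem B.* Let $K$ be a nontrivial classical long knot of writhe $0$. Then $K^\dagger$ is special, and its group is $G:=G(K)$.

Suppose that $K^\dagger$ were equal to a classical long knot $K'$. The longitude of $K'$ would be trivial. By Dehn's lemma [Pa], $K'$ would be unknotted, and so $G\cong\mathbb Z$. By the same lemma, a nontrivial knot does not have group $\mathbb Z$. Hence $K^\dagger$ is not classical.

The abelianization of $G$ is cyclic, so $\gamma_2G=\gamma_NG$ for all $N\ge2$. The longitude of $K$ lies in $\gamma_2G$ because the writhe is $0$. Lemma 3.3 now gives $K^\dagger-K\in\mathcal I^N$ for every $N$.

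For $n>1$, add $n-1$ strands with no crossings. The result is special by Proposition 3.2. It is not classical, since deleting strands preserves classicality. $\square$

### 3.3. Proof of Theorem C

Let $F$ be the free group on $x_1,\dots,x_n$, and let $T$ be any w-string link on $n$ strands. The presentation complex of $G(T)$ has Euler characteristic $1-n$ and first homology $\mathbb Z^n$, so its second homology vanishes. By Stallings' theorem [St], the map $x_i\mapsto m_i$ induces isomorphisms $F/\gamma_kF\cong G(T)/\gamma_kG(T)$ for all $k$.

Hence $x_i\mapsto\lambda_i^{-1}x_i\lambda_i$ defines an automorphism $\varphi_T$ of $F/\gamma_{N+1}F$. Stacking string links composes these automorphisms. We use the following theorem.

**Fact 3.5** (Habegger and Lin [HL, Theorem 1.1]). *The automorphisms of $F/\gamma_{N+1}F$ that conjugate each generator and fix the product of the generators form a group. Each of them is $\varphi_L$ for some classical string link $L$.*

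Now let $T$ be special. By Proposition 3.2, $\varphi_T$ belongs to this group, with the product read as $x_n\cdots x_1$. Choose a classical $L$ with $\varphi_L=\varphi_T^{-1}$, and put $S=TL$. After adding kinks to $L$, which does not change $\varphi_L$, we may assume that each strand of $S$ has writhe $0$.

Since $\varphi_S$ is the identity, the $i$-th longitude of $S$ commutes with $x_i$ modulo $\gamma_{N+1}$. The centralizer of $x_i$ in $F/\gamma_{N+1}F$ is generated by $x_i$ and $\gamma_NF$. The exponent sum of $x_i$ in this longitude is the writhe of strand $i$, which is $0$. So all longitudes of $S$ lie in $\gamma_NG(S)$.

By Lemma 3.3 we have $S^\dagger-S\in\mathcal I^N$, and we take $R=S^\dagger$. $\square$

## 4. Special Arrow Diagrams

> **Section Summary.** We recall what we need about $Z^w$ (4.1). We then compute the leading terms of classical and of special string links, and compare them to obtain Theorem D (4.2).

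### 4.1. Trees and wheels

We work over $\mathbb Q$, in degrees $d\ge2$, and use the following published results.

1. The expansion $Z^w$ replaces an arrow of sign $\epsilon$ by $e^{\epsilon a}$, where $a$ is a single arrow. It is multiplicative and group-like [BND, Sections 3.1 and 3.5].

2. After symmetrizing legs, the space $\mathcal P^w$ of primitive arrow diagrams on $n$ strands is the direct sum of trees and wheels. There is an exact sequence
$$0\longrightarrow\mathfrak{tr}_n\longrightarrow\mathcal P^w\stackrel{\pi}{\longrightarrow}\mathfrak{tder}_n\longrightarrow0.$$
The derivation $\pi(\xi)$ is given by the commutator with $\xi$, where $x_i$ is read as an arrow from strand $i$ to an extra strand [BND, Section 3.2].

3. Let $\mathcal P^u$ be the space of connected classical Jacobi diagrams. Let $\alpha\colon\mathcal P^u\to\mathcal P^w$ sum over the orientations with two incoming edges and one outgoing edge at each internal vertex. Drinfel'd's lemma states that the image of $\pi\alpha$ is $\mathfrak{sder}_n=\{D\in\mathfrak{tder}_n:D(\sum x_i)=0\}$ [BND, Theorem 3.28].

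4. Let $Z^u$ be the Kontsevich integral, with the same parenthesization at the bottom and the top. There is an invertible $C$ such that $Z^w(L)=C\,\alpha(Z^u(L))\,C^{-1}$ for all classical string links $L$. This is the last proposition of [BND, Section 4]; its two correction factors agree, as one sees from the trivial string link.

5. For each connected Jacobi diagram $D$, clasper surgery produces a classical string link with $Z^u=1\pm D+(\text{higher terms})$ ([Ha]; [Oh, Appendix E]).

The *leading term* of a string link $T$ with $Z^w(T)\neq1$ is the lowest nonzero homogeneous part of $Z^w(T)-1$. By (1), it is primitive.

### 4.2. Proof of Theorem D

**Lemma 4.1.** $\mathcal U_n=\alpha(\mathcal P^u)=\alpha(\text{trees})\oplus\mathfrak{tr}_n^+$.

*Proof.* By (4), the leading term of a classical $L$ is the lowest term of $\alpha(\log Z^u(L))$, so it lies in $\alpha(\mathcal P^u)$. By (5), such terms span $\alpha(\mathcal P^u)$.

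The map $\alpha$ commutes with symmetrization of legs. Consider a connected diagram with first Betti number $b$, oriented as in (3). Counting edges shows that it has exactly $1-b$ heads on the skeleton. So $\alpha$ takes trees to trees and kills all diagrams with $b\ge2$.

Modulo IHX, the diagrams with $b=1$ are spanned by wheels. In an oriented wheel all spokes point inward, and the rim is oriented coherently in one of two ways. Reversing the rim reverses the cyclic word and costs one AS sign for each spoke. So the image of a wheel is
$$|x_{i_1}\cdots x_{i_d}|+(-1)^d|x_{i_d}\cdots x_{i_1}|,$$
and these elements span $\mathfrak{tr}_n^+$. $\square$

**Lemma 4.2.** *Up to sign, every cyclic word of length $d\ge2$ is the leading term of a w-string link with trivial longitudes.*

*Proof.* Fix strands $i,j_1,\dots,j_{d-1}$, and form the iterated group commutator
$$w=[m_{j_1},[m_{j_2},\dots,[m_{j_{d-1}},y]\dots]].$$
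Let $T$ be the diagram whose heads all lie on strand $i$ and spell $w$, where $y$ denotes the top arc of that strand. In $T^\dagger$, strand $i$ carries heads spelling $w$, then the arc $y$, then heads spelling $w^{-1}$.

Let $u$ and $v$ be words in $x_1,\dots,x_n,y$. Write $\langle u\otimes v\rangle$ for the arrow diagram whose heads on strand $i$ spell $u$ below the arc $y$ and $v$ above it. Here a letter $x_j$ has its tail at the bottom of strand $j$, and a letter $y$ has its tail on the arc $y$. This is well defined because tails commute. By (1),
$$Z^w(T^\dagger)=\langle E(w)\otimes E(w)^{-1}\rangle,$$
where $E$ is the homomorphism with $E(m_j)=e^{x_j}$ and $E(y)=e^y$.

We have $E(w)=1+\ell+(\text{higher terms})$, where $\ell=[x_{j_1},[\dots,[x_{j_{d-1}},y]\dots]]$. So $Z^w(T^\dagger)-1$ begins with
$$\langle\ell\otimes1\rangle-\langle1\otimes\ell\rangle.$$
These two diagrams are the same tree, with its head just below and just above its tail $y$. By the directed STU relation, their difference is obtained by joining that head and that tail at a new vertex, which has one further tail on strand $i$. Up to sign, this is the wheel with spokes $x_{j_1},\dots,x_{j_{d-1}},x_i$. Every wheel of degree $d$ arises in this way. $\square$

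*Proof of Theorem D.* Let $T$ be special, with leading term $\xi$ of degree $d$. Applying $Z^w$ to the equation $e_-T=e_+T$ shows that $Z^w(T)$ commutes with $e^{x_n}\cdots e^{x_1}$, in the notation of (2). In degree $d+1$ this says that $[\xi,\sum x_i]=0$. Thus $\mathcal S_n\subset\pi^{-1}(\mathfrak{sder}_n)$.

By (2) and (3), we have $\pi^{-1}(\mathfrak{sder}_n)=\alpha(\text{trees})\oplus\mathfrak{tr}_n$. Classical string links are special, and so are those with trivial longitudes. So by Lemmas 4.1 and 4.2, both summands lie in $\mathcal S_n$. Hence
$$\mathcal S_n=\alpha(\text{trees})\oplus\mathfrak{tr}_n^+\oplus\mathfrak{tr}_n^-=\mathcal U_n\oplus\mathfrak{tr}_n^-.\qquad\square$$

## 5. Odds and Ends

### 5.1. Two kinds of counterexample

For $n=1$, the space $\mathfrak{tr}_1^-$ is spanned by the wheels of odd degree. Lemma 4.2 with $d=3$ therefore gives a special long w-knot whose non-classicality is detected in degree 3. The knots of Theorem B are of the opposite kind, since no finite type invariant detects that they are not classical. In particular, adding conditions on finite type invariants to the sliding condition cannot characterize the classical w-tangles.

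By Theorem A, none of these examples is the image of a special v-tangle.

### 5.2. Closed components

Theorem A needs the assumption that there are no closed components. The split union of a classical tangle with a non-classical virtual knot is special, but it is not classical.

### 5.3. A remaining question

Theorem A concerns actual tangles, and its proof says nothing about their linear combinations. We do not know its graded analogue: whether every v-arrow diagram that is both head-invariant and tail-invariant comes from chord diagrams.

## 6. Glossary of Notation

| Symbol | Meaning | Section |
|---|---|---|
| $\alpha$ | sum over orientations of a Jacobi diagram | 4.1 |
| $\gamma_N$ | lower central series | 3.1 |
| $\lambda_i$ | longitudes | 3.1 |
| $\pi$ | projection to tangential derivations | 4.1 |
| $\varphi_T$ | automorphism of a free nilpotent group | 3.3 |
| $e_\pm T$ | $T$ with a strand under its top or bottom ends | 2.1 |
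| $G(T)$ | Wirtinger group | 3.1 |
| $\mathcal I^N$ | finite type filtration | 3.1 |
| $m_i$, $m_i'$ | bottom and top meridians | 3.1 |
| $P_A$ | reduction along an annulus | 2.2 |
| $\mathcal S_n$, $\mathcal U_n$ | spans of special and of classical leading terms | 1.2 |
| $T[w_1,\dots,w_n]$ | $T$ with prolonged strands | 3.1 |
| $T^\dagger$ | retracing | 3.2 |
| $\mathfrak{tr}_n^\pm$ | wheels even or odd under reversal | 1.2 |
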